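\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{{\bf r}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bW}{{\bf W}}
\newcommand{\jin}{j_\infty}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Vortex flows of arbitrary charge and sharp laws of the macroscopic Zeno effect in two-dimensional Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a localized dissipation of any shape and any strength supports stationary flows of every topological charge in a two-dimensional repulsive Bose--Einstein condensate. We then find how the inward current depends on the amplitude $\Gamma_0$ of a strong dissipation, without assuming any symmetry. For every defect of finite support the current tends to zero. It decays as $\Gamma_0^{-1/(p+2)}$ if the defect has an edge of order $p$. Among defects with regular tails the Gaussian is the exact borderline: the current vanishes if and only if the profile decays faster than every Gaussian, while for a Gaussian beam it tends to an explicit nonzero constant. For a narrow defect we obtain a universal nonmonotonic curve for the current.
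\end{abstract}

\maketitle

\section{Introduction}

Strong coupling to an environment can slow down the decay of a quantum system. This is the quantum Zeno effect~\cite{MS}. When the coupling acts in a region of space, that region behaves in the limit as a hard wall~\cite{FP,Muga}. A Bose-Einstein condensate (BEC) from which atoms are removed locally displays a mean-field counterpart of the phenomenon, the {\em macroscopic Zeno effect}. It is described by the Gross-Pitaevskii equation (GPE) with an imaginary potential~\cite{BKPO,SK,ZKBO}, and it was observed with an electron beam, whose profile was modeled by a Gaussian~\cite{Barontini}.

In the theory of Ref.~\cite{ZKBO} the losses are balanced by a stationary inflow, and the effect consists in a decrease of this inflow as the dissipation grows. That work dealt with one dimension. Its authors conjectured that rapid, in particular faster than exponential, decay of the dissipation favors the effect. One-dimensional models with point losses have since been studied in detail~\cite{KD,SD,Will}.

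The two-dimensional (2D) problem was posed by Zezyulin and Konotop~\cite{ZK}. For one radially symmetric profile of finite support they computed flows with the topological charges $q=0,1,2$, found them numerically stable, and observed that the current is a nonmonotonic function of the amplitude $\Gamma_0$ of the dissipation. They also argued that the effect disappears for a point-like defect. Later Patrick~\cite{Patrick} studied radial draining vortices in a circular trap, and their stability, by numerical and WKB methods. Singular radial inflows of the conservative GPE were analyzed in~\cite{VK}. To our knowledge, existence of the flows of~\cite{ZK} has not been proved even in the radial case, and the law obeyed by the current at large $\Gamma_0$ has not been found.

The goal of this work is to solve both problems without radial symmetry. We show that flows of every charge exist for every localized dissipation (Theorem~\ref{th:exist}), and that the Zeno effect occurs for every defect of finite support (Theorem~\ref{th:zeno}). We find the leading asymptotics of the current for defects with an edge (Theorem~\ref{th:edge}) and with tails (Theorem~\ref{th:tail}). The latter result gives a precise 2D counterpart of the conjecture of~\cite{ZKBO}, with the borderline for complete suppression at Gaussian decay. Finally, we show that the effect persists for arbitrarily narrow defects and compute its limiting form (Theorem~\ref{th:narrow}).

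Several of our tools are borrowed. The Pohozaev identity and the far-field estimate are adapted from the theory of Ginzburg-Landau vortices~\cite{BBH,BMR}. The description of a strong absorber by a boundary layer and a complex length is familiar in linear scattering~\cite{Muga,HJN}, and the exponent $1/(p+2)$ appears in the theory of damped waves~\cite{DK}. What allows us to dispense with symmetry is the use of two balance laws. The balance of angular momentum fixes the charge of the flow, and the balance of momentum fixes its current.

\section{The model}

We consider the 2D GPE
\begin{equation}
i\Psi_t=-\nabla^2\Psi+g|\Psi|^2\Psi-i\Gamma(\br)\Psi,\qquad g>0,
\end{equation}
with density $n_\infty$ at infinity. The point $\br=(x,y)$ has polar coordinates $(r,\varphi)$. We measure the density in units of $n_\infty$, lengths in units of $(gn_\infty)^{-1/2}$, and frequencies in units of $gn_\infty$. Stationary solutions $\Psi=e^{-it}\psi(\br)$ then obey
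\begin{equation}
\label{GP}
\nabla^2\psi+(1-\rho^2)\psi+i\Gamma\psi=0,\qquad \rho=|\psi|.
\end{equation}
The dissipation is any measurable function such that
\begin{equation}
\label{A}
0\le\Gamma(\br)\le {\rm const}\,(1+r)^{-4},\qquad \int\Gamma>0 .
\end{equation}
Integrals with no indicated domain or measure are taken over the plane.

By a {\em stationary flow} we mean a bounded solution of (\ref{GP}) with
\begin{equation}
\label{pot}
\int(1-\rho^2)^2<\infty .
\end{equation}
This includes the flows of~\cite{ZK}, for which $1-\rho=O(r^{-2})$. We use standard elliptic estimates and the Leray-Schauder theorem as given in~\cite{GT}. Since $\nabla^2\psi$ is bounded, $\psi\in H^2_{\rm loc}$, and $\nabla\psi$ is bounded and H\"older continuous. Hence (\ref{pot}) implies $\rho\to1$ at infinity. The {\em charge} $q$ is the winding number of $\psi$ on large circles. We call a flow {\em radial} if $e^{-iq\varphi}\psi$ depends only on $r$.

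Let $\bj=\im(\psi^*\nabla\psi)$ be the current density, and let
\[
T=\re(\nabla\psi^*\otimes\nabla\psi)-\left[\tfrac12|\nabla\psi|^2+\tfrac14(1-\rho^2)^2\right]I
\]
be the stress tensor. Equation (\ref{GP}) gives
\begin{gather}
\label{laws}
\nabla\cdot\bj=-\Gamma\rho^2,\qquad \nabla\cdot T=-\Gamma\bj,\\
\label{rho2}
\tfrac12\nabla^2\rho^2=|\nabla\psi|^2-(1-\rho^2)\rho^2 .
\end{gather}
Where $\psi=\rho e^{i\Theta}\neq0$, we also have
\begin{equation}
\label{rho}
\nabla^2\rho+(1-\rho^2)\rho=\rho|\nabla\Theta|^2\ge0 .
\end{equation}
By (\ref{rho2}), $\rho$ cannot have a maximum larger than one. Thus $\rho\le1$ for every flow.

Atoms are lost at the rate $2J$, where
\begin{equation}
J=\int\Gamma\rho^2,\qquad \jin=-\frac{J}{2\pi}.
\end{equation}
The flux of $\bj$ through a large circle tends to $2\pi\jin$, so $\jin$ is the current studied in~\cite{ZK}. The macroscopic Zeno effect is a nonmonotonic dependence of $|\jin|$ on the amplitude of $\Gamma$. We say that the suppression is {\em complete} if $\jin\to0$ as this amplitude tends to infinity.

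\section{Stationary 2D flows}

We first derive two sum rules. Let $D_L$ be the disc $r<L$, and let $\br^\perp=(-y,x)$. We multiply the second of Eqs.~(\ref{laws}) by $\br^\perp$ and by $\br$, and integrate over $D_L$. Since $T$ is symmetric and has trace $-(1-\rho^2)^2/2$, we obtain
\begin{align}
\label{rotL}
-\int_{D_L}\Gamma\,\bj\cdot\br^\perp&=\int_0^{2\pi}\re(L\psi_r^*\psi_\varphi)\,d\varphi,\\
\label{dilL}
-\int_{D_L}\Gamma\,\bj\cdot\br&=\frac12\int_{D_L}(1-\rho^2)^2
+\frac12\int_0^{2\pi}\Big[|L\psi_r|^2-|\psi_\varphi|^2-\frac{L^2}{2}(1-\rho^2)^2\Big]d\varphi,
\end{align}
where the angular integrals are taken at $r=L$.

\begin{lemma}
\label{lem:sum}
Every stationary flow of charge $q$ satisfies
\begin{align}
\label{rot}
\int\Gamma\,\bj\cdot\br^\perp&=qJ,\\
\label{dil}
-\int\Gamma\,\bj\cdot\br&=\frac12\int(1-\rho^2)^2+\pi(\jin^2-q^2).
\end{align}
\end{lemma}

At $\Gamma=0$, Eq.~(\ref{dil}) becomes the identity of Brezis, Merle and Rivi\`ere~\cite{BMR}.

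\pf Choose $r_0\ge1$ such that $\rho^2\ge0.95$ for $r\ge r_0$. In this region write
\[
\Theta=q\varphi+\jin\ln r+\eta,\qquad \bW=\nabla(q\varphi+\jin\ln r),
\]
where $\eta$ is single valued. We claim that $\nabla\eta$ and $\nabla\rho$ are square integrable there.

Let ${\bf Y}$ be the radially directed field with component $r^{-1}\int_r^\infty\Gamma\rho^2\,r'dr'$, the integral being taken along the ray. Then $\nabla\cdot{\bf Y}=-\Gamma\rho^2$ and ${\bf Y}=O(r^{-3})$. The field
\[
{\bf Z}=\bj-{\bf Y}-\bW=\rho^2\nabla\eta-{\bf G},\qquad {\bf G}={\bf Y}+(1-\rho^2)\bW,
\]
is divergence free and has zero flux through each circle $r=L$. Let $e(L)$ and $h(L)$ be the integrals of $|\nabla\eta|^2$ and $|{\bf G}|^2$ over the annulus $r_0<r<L$. By (\ref{pot}), $h$ is bounded. Integration by parts over the annulus gives
\[
\int_{r_0<r<L}\rho^2|\nabla\eta|^2=\int_{r_0<r<L}{\bf G}\cdot\nabla\eta+\oint_{r=L}Z_r(\eta-\bar\eta)+{\rm const},
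\]
where $\bar\eta$ is the mean of $\eta$ on the circle. The first term on the right is at most $0.05e+5h$. By the Wirtinger inequality, the second is at most
\[
L\,(\|\eta_r\|+\|{\bf G}\|)\,\|L^{-1}\eta_\varphi\|\le L(0.55e'+5h'),
\]
with $L^2$ norms on the circle. Therefore $E=e+9h$ satisfies $E\le\frac23LE'+C_0$ with a constant $C_0$. If $E$ exceeded $C_0$ somewhere, it would grow at least as $L^{3/2}$. However, integrating (\ref{rho2}) and using (\ref{pot}) with the Cauchy-Schwarz inequality gives $\int_{D_L}|\nabla\psi|^2=O(L)$, so that $E=O(L)$. Hence $E\le C_0$ and $\nabla\eta\in L^2$.

Next we multiply (\ref{rho}) by $\zeta^2(1-\rho)$, where $\zeta$ is a cutoff supported in $r>r_0$. This gives
\[
\frac12\int\zeta^2|\nabla\rho|^2\le\int\zeta^2(1-\rho)|\nabla\Theta|^2+2\int(1-\rho)^2|\nabla\zeta|^2 .
\]
The right side stays bounded as the support of $\zeta$ expands, because $1-\rho$, $|\bW|^2$ and $\nabla\eta$ belong to $L^2$. The claim follows.

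Thus $|\nabla\psi-i\bW\psi|^2+(1-\rho^2)^2$ is integrable over $r>r_0$. Its integral over the circle $r=L$ is therefore $o(1/L)$ along some sequence $L\to\infty$. Along this sequence $L\psi_r-i\jin\psi$, $\psi_\varphi-iq\psi$ and $L(1-\rho^2)$ tend to zero in $L^2(d\varphi)$. Passing to the limit in (\ref{rotL}) and (\ref{dilL}) proves the lemma.\epf

We construct flows as limits of solutions in large discs. Without symmetry, vortices could escape to infinity in this limit and change the charge. The rule (\ref{rot}), which says that a removed atom carries on average $q$ units of angular momentum, excludes such a change.

\begin{theorem}
\label{th:exist}
For every $\Gamma$ satisfying (\ref{A}) and every integer $q$ there exists a stationary flow of charge $q$. If $\Gamma$ is radially symmetric, the flow can be chosen radial. Every stationary flow has $\jin<0$.
\end{theorem}

\pf If $J=0$, then $\Gamma\psi=0$ almost everywhere. Hence $\psi$ solves (\ref{GP}) with $\Gamma=0$ and is real analytic. It vanishes on a set of positive measure, so $\psi\equiv0$, contrary to (\ref{pot}). This proves the last assertion.

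For $L\ge1$ and $0\le\tau\le1$ consider the problem
\[
\nabla^2\psi+\tau(1-\rho^2+i\Gamma)\psi=0\quad\mbox{in }D_L,\qquad \psi=e^{iq\varphi}\quad\mbox{at }r=L .
\]
In terms of $v=\psi-(r/L)^{|q|}e^{iq\varphi}$ it reads $v=\tau{\cal K}(v)$, where ${\cal K}$ is obtained by inverting the Dirichlet Laplacian and is a compact continuous map of $C(\overline{D}_L)$. Every solution satisfies $\frac12\nabla^2\rho^2\ge\tau(\rho^2-1)\rho^2$, and hence $\rho\le1$. The Leray-Schauder theorem gives a solution $\psi_L$ at $\tau=1$. For symmetric $\Gamma$ the argument can be carried out in the subspace of functions $v(r)e^{iq\varphi}$.

Interior and boundary estimates bound $\nabla\psi_L$ uniformly in $L$. On the boundary, $\rho=1$ and $\partial_\varphi\psi_L=iq\psi_L$. The right side of (\ref{rotL}) is then $q$ times the outward flux of $\bj_L$, and the angular term in (\ref{dilL}) is at least $-\pi q^2$. Consequently
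\begin{equation}
\label{disc}
\int_{D_L}\Gamma\,\bj_L\cdot\br^\perp=q\int_{D_L}\Gamma\rho_L^2,\qquad
\frac12\int_{D_L}(1-\rho_L^2)^2\le\pi q^2+{\rm const}\int r\Gamma .
\end{equation}
A subsequence of $\psi_L$ converges in $C^1_{\rm loc}$ to a solution $\psi$ of (\ref{GP}). By the inequality in (\ref{disc}), $\psi$ is a stationary flow. Let $q'$ be its charge. Since $(1+r)\Gamma$ is integrable, the equality in (\ref{disc}) passes to the limit and gives $\int\Gamma\,\bj\cdot\br^\perp=qJ$. By (\ref{rot}) the same integral equals $q'J$. As $J>0$, we conclude that $q'=q$.\epf

\section{Analytical study of the stationary currents}

We now set $\Gamma=\Gamma_0f(\br)$. The results below apply to all flows of the indicated charge, so they do not depend on a choice of branch. The letters $c$ and $C$ denote positive constants independent of $\Gamma_0$ and of the flow.

\subsection{Dissipation with finite support}

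\begin{theorem}
\label{th:zeno}
Let $f$ satisfy (\ref{A}) and have compact support. Then $\jin\to0$ both as $\Gamma_0\to0$ and as $\Gamma_0\to\infty$, uniformly over all flows of all charges.
\end{theorem}

Since $\jin\ne0$ for $\Gamma_0>0$, every such defect displays the macroscopic Zeno effect.

\pf The first limit follows from $J\le\Gamma_0\int f$. For the second, take any sequence of flows with $\Gamma_0\to\infty$. Equation (\ref{rho2}) does not contain $\Gamma$, and together with $\rho\le1$ it bounds $\psi$ in $H^1_{\rm loc}$. Along a subsequence, $\psi\to u$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Let $\chi$ be a cutoff equal to one on the support of $f$. Then
\[
J=\int\nabla\chi\cdot\bj\ \longrightarrow\ \int\nabla\chi\cdot\im(u^*\nabla u).
\]
In particular $\int f\rho^2=J/\Gamma_0\to0$, so $fu=0$. The dissipative term therefore drops out when (\ref{GP}) is tested against $\chi u^*$:
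\[
\int\nabla\psi\cdot\nabla(\chi u^*)=\int\chi(1-\rho^2)\psi u^* .
\]
The imaginary part of the limit of this identity is $\int\nabla\chi\cdot\im(u^*\nabla u)=0$.\epf

\subsection{The absorbing layer}

To find the asymptotics of the current we consider two classes of defects. For each we define a curve $\Sigma$ of size $R$ and a thickness $\delta$ of the layer around $\Sigma$ in which the atoms are absorbed. We write $d(\br)$ for the signed distance to $\Sigma$, negative inside, and $\bn$ for the outer normal at a point $\sigma\in\Sigma$.

{\it Defects with an edge.} Let $\Omega$ be a bounded domain with smooth boundary $\Sigma$. Let
\begin{equation}
\label{edge}
f=a(\br)|d|^p\quad\mbox{in }\Omega,\qquad f=0\quad\mbox{outside},
\end{equation}
where $p\ge0$, and $a$ is continuous and positive on $\overline\Omega$. We put $\nu=1/(p+2)$, $\delta=\Gamma_0^{-\nu}$ and $R=1$.

{\it Defects with tails.} Let
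\begin{equation}
\label{tail}
f=e^{-\Phi(\Lambda(\br))}.
\end{equation}
Here $\Lambda$ is positively homogeneous of degree one, and is smooth and positive for $\br\ne0$. The area of the domain $\Lambda<1$ is denoted by $A$. The function $\Phi$ is convex and nondecreasing on $[0,\infty)$, is $C^2$ for large arguments, and satisfies $\Phi'\to\infty$ and $\Phi''/\Phi'^2\to0$ at infinity. An example is $\Phi(s)=s^\alpha$ with $\alpha>1$. For large $\Gamma_0$ we define $R$, $\delta$ and $\Sigma$ by
\begin{equation}
\label{R}
\Phi'(R)^2e^{\Phi(R)}=\Gamma_0,\qquad \delta=1/\Phi'(R),\qquad \Sigma=\{\Lambda=R\}.
\end{equation}
Then $R\to\infty$ and $\delta\to0$ as $\Gamma_0\to\infty$.

In both cases $\Sigma$ has length at most $CR$, and the set $|d|<s$ has area at most $Cs(R+s)$. There is a fixed $d_0<1$ such that $d$ is smooth and $|\nabla^2d|\le1/(2d_0)$ for $|d|\le d_0$. For large $\Gamma_0$ the function $V=\delta^2\Gamma$ has the following properties.

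(i) $V\le e^{-cd/\delta}$ for $d>0$, and $V\ge c$ for $d\le-\delta$.

(ii) For an edge, $V\le C(1+|d|/\delta)^p$. For tails, $V\le e^{C|d|/\delta}$, and for each $m$ there is $K$ such that $V\ge m^2$ for $d\le-K\delta$ and all large $\Gamma_0$.

(iii) Let ${\bf t}$ be the unit tangent at $\sigma$. Then $V(\sigma+\delta s\bn+\delta t{\bf t})-V_\sigma(s)\to0$ for $s\ne0$, uniformly in $\sigma$, where
\[
V_\sigma(s)=a(\sigma)|s|^p\,{\bf 1}_{s<0}\quad\mbox{(edge)},\qquad
V_\sigma(s)=e^{-ks},\quad k=|\nabla\Lambda(\sigma)|\quad\mbox{(tails)}.
\]

For an edge these properties are immediate. For tails, $V=e^{\Phi(R)-\Phi(\Lambda)}\le e^{-(\Lambda-R)/\delta}$ by convexity. By homogeneity, both $k$ and $(\Lambda-R)/d$ lie between two positive constants. Finally, $(1/\Phi')'\to0$ implies $\Phi(R+\delta s)-\Phi(R)\to s$ locally uniformly in $s$. These facts and the monotonicity of $\Phi$ give (i)--(iii).

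The dissipation does not enter Eq.~(\ref{rho}) explicitly, so the decay of $\rho$ inside the defect does not follow from the maximum principle. We use the following substitute.

\begin{lemma}
\label{lem:contr}
For each $c_0>0$ there are $\theta\in(0,1)$ and $h_0>0$ with the following property. If $h\le h_0$ and $h^2\Gamma\ge c_0$ on a disc of radius $h$, then $\rho$ at its center is at most $\theta$ times the maximum of $\rho$ on the disc.
\end{lemma}

\pf Rescale the disc to $D_1$ and divide $\psi$ by its maximal modulus there. Call the result $U$. By (\ref{rho2}), the function $S=|U|^2+h^2r^2/2$ satisfies $\nabla^2S\ge2|\nabla U|^2$. Put $z=|U(0)|^2-h^2$. Green's representation of $S(0)$ gives
\[
\frac{\ln2}{\pi}\int_{D_{1/2}}|\nabla U|^2\le1-z .
\]
Fix a smooth radial function $\chi\ge0$ supported in $D_{1/2}$, with $\int\chi=1$. Since $S$ is subharmonic, $z\le\int\chi|U|^2$. The first of Eqs.~(\ref{laws}) now yields
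\[
c_0z\le\int\chi h^2\Gamma|U|^2=\int\nabla\chi\cdot\im(U^*\nabla U)\le C\sqrt{1-z}.
\]
Thus $z\le z_0(c_0)<1$, and it remains to choose $h_0$ with $z_0+h_0^2<1$.\epf

\begin{lemma}
\label{lem:bounds}
For the defects (\ref{edge}) and (\ref{tail}) and large $\Gamma_0$, every flow satisfies
\begin{gather}
\label{b1}
\rho\le C(\delta+|d|),\qquad|\nabla\psi|\le C,\qquad \Gamma\rho^2+\delta\,\Gamma|\bj|\le Ce^{-c|d|/\delta}\quad\mbox{everywhere},\\
\label{b2}
\rho/\delta+|\nabla\psi|\le Ce^{-c|d|/\delta}\quad\mbox{for }d\le\delta .
\end{gather}
\end{lemma}

\pf Let $M(s)$ be the maximum of $\rho$ on the set $d\le s$, or zero if this set is empty. By (i) and Lemma~\ref{lem:contr},
\begin{equation}
\label{iter}
M(s)\le\theta M(s+\delta)\qquad\mbox{for }s\le-2\delta .
\end{equation}
Put $\xi=(d+2\delta)/d_0$. In the strip $0\le\xi\le1$ the function $w=M(-2\delta)+2\xi-\xi^2$ satisfies $\nabla^2w\le-d_0^{-2}<-1$, and $w\ge\rho$ on the boundary. By (\ref{rho}), $\nabla^2\rho\ge-1$ where $\rho>0$. Hence $\rho-w$ has no positive maximum in the strip. Since $\rho\le1$ beyond it,
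\[
M(s)\le M(-2\delta)+C(s+2\delta)\qquad\mbox{for all }s\ge-2\delta .
\]
Combined with (\ref{iter}), this gives $M(-2\delta)\le\theta[M(-2\delta)+C\delta]$. Therefore $M(-2\delta)\le C\delta$, and the first bound in (\ref{b1}) follows.

Iterating (\ref{iter}), we get $M(s)\le C\delta\,\theta^{|s|/\delta}$ for $s\le0$. For tails we can also apply Lemma~\ref{lem:contr} with $c_0=1$ and $h=\delta/m$ at points with $d\le-(K+1)\delta$. This gives $M(s)\le C_m\delta\,\theta^{m|s|/\delta}$, with $\theta$ independent of $m$. We fix $m$ so large that this decay dominates the growth of $V$ in (ii). In both cases,
\begin{equation}
\label{Vrho}
(1+V)\rho\le C\delta e^{-c|d|/\delta}\qquad\mbox{for }d\le2\delta .
\end{equation}
At the center of a disc of radius $h$ one has $|\nabla\psi|\le C\sup(\rho/h+h|\nabla^2\psi|)$, the supremum being taken over the disc. For $d\le\delta$ we take $h=\delta$ and obtain (\ref{b2}) from (\ref{Vrho}). For $d\ge\delta$ we take $h=\frac12\min(d,1)$. On this disc $\rho\le Ch$, and $h^2\Gamma\le C$ by (i), so $|\nabla\psi|\le C$. The last bound in (\ref{b1}) follows from the first two, (i) and (\ref{Vrho}).\epf

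We now define the scaled loss rate, the force and the pressure per unit length of $\Sigma$:
\[
Q(\sigma)=\frac1\delta\int_{-d_0}^{d_0}(\Gamma\rho^2)(\sigma+s\bn)\,ds,\qquad
{\bf F}(\sigma)=-\int_{-d_0}^{d_0}(\Gamma\bj)(\sigma+s\bn)\,ds,\qquad P={\bf F}\cdot\bn .
\]
They are bounded by (\ref{b1}). The next lemma states that the local losses are proportional to the pressure on the absorber. The coefficient is
\begin{equation}
\label{kappa}
\kappa(\sigma)=\kappa_p\,a(\sigma)^{-\nu}\quad\mbox{(edge)},\qquad
\kappa(\sigma)=\frac{\pi}{2k}\quad\mbox{(tails)},\qquad
\kappa_p=\nu^{-2\nu}\,\frac{\Gamma_E(1+\nu)}{\Gamma_E(1-\nu)}\,\sin\frac{\pi\nu}{2},
\end{equation}
where $\Gamma_E$ is Euler's gamma function.

\begin{lemma}
\label{lem:layer}
As $\Gamma_0\to\infty$, one has $Q-2\kappa P\to0$ and ${\bf F}-P\bn\to0$, uniformly in $\sigma$ and over all flows. Consequently, for any fixed Lipschitz vector field $\bX$,
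\begin{equation}
\label{JP}
J=\delta\Big[2\oint_\Sigma\kappa P\,d\sigma+o(R)\Big],\qquad
-\int\Gamma\,\bj\cdot\bX=\oint_\Sigma P\,\bX\cdot\bn\,d\sigma+o(R^2).
\end{equation}
\end{lemma}

\pf Take any sequence of flows and points $\sigma$ with $\Gamma_0\to\infty$. It suffices to prove the two limits along a subsequence, so we may assume that $a(\sigma)$, or $k$, converges. Let $V_*$ and $\kappa_*$ be the limits of $V_\sigma$ and $\kappa$. By Lemma~\ref{lem:bounds} and (iii), a subsequence of the functions $\delta^{-1}\psi(\sigma+\delta s\bn+\delta t{\bf t})$ converges in $C^1_{\rm loc}$ to a solution of
\[
U_{ss}+U_{tt}+iV_*(s)U=0 .
\]
The gradient of $U$ is bounded, and $U$ and $\nabla U$ decay exponentially as $s\to-\infty$.

For any $t_0$, the difference $Z=U(s,t+t_0)-U(s,t)$ is a bounded solution of the same equation. Thus $\nabla^2|Z|^2=2|\nabla Z|^2\ge0$. A bounded subharmonic function in the plane is constant, and $Z\to0$ as $s\to-\infty$. Hence $Z=0$, and $U$ depends only on $s$.

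The solutions of $U''+iV_*U=0$ that decay at $-\infty$ are the multiples of
\[
|s|^{1/2}K_\nu\big(2\nu\sqrt a\,e^{-i\pi/4}|s|^{1/(2\nu)}\big)\quad\mbox{(edge, $s<0$)},\qquad
K_0\big(2k^{-1}e^{-i\pi/4}e^{-ks/2}\big)\quad\mbox{(tails)}.
\]
Here $K_\nu$ is the Macdonald function, and the first solution is continued linearly to $s>0$. For small $\zeta$,
\[
2K_\nu(\zeta)=\Gamma_E(\nu)(\zeta/2)^{-\nu}+\Gamma_E(-\nu)(\zeta/2)^{\nu}+O(\zeta^{2-\nu}),\qquad
K_0(\zeta)=-\ln\zeta+\mbox{real const}+O(\zeta^2\ln\zeta).
\]
Therefore $U=b(s+z)$ at $s\to+\infty$, up to exponentially small terms, with a constant $b$ and
\[
z=\frac{\Gamma_E(1+\nu)}{\Gamma_E(1-\nu)}\,(\nu^2a)^{-\nu}e^{i\pi\nu/2}\quad\mbox{(edge)},\qquad
\im z=\frac{\pi}{2k}\quad\mbox{(tails)}.
\]
In both cases $\im z=\kappa_*$. The equation for $U$ implies
\[
[\im(U^*U')]'=-V_*|U|^2,\qquad (|U'|^2)'=-2V_*\im(U^*U').
\]
By (\ref{b1}) and dominated convergence,
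\begin{equation}
\label{QP}
Q\to\int_{-\infty}^\infty V_*|U|^2ds=\kappa_*|b|^2,\qquad
P\to-\int_{-\infty}^\infty V_*\im(U^*U')\,ds=\frac{|b|^2}{2}.
\end{equation}
The tangential part of ${\bf F}$ tends to zero because $U_t=0$. This proves the two limits.

To obtain (\ref{JP}), use normal coordinates in the strip $|d|<d_0$. The Jacobian is $1+O(|d|)$, and $\bX$ varies by $O(|d|)$ along a normal. By (\ref{b1}), each factor $|d|$ contributes an extra factor $O(\delta)$ to the integrals. By (\ref{b1}) and the area bound, the region $|d|>d_0$ contributes $O(Re^{-c/\delta})$ to $J$ and $O(R^2e^{-c/\delta})$ to the second integral.\epf

\subsection{Dissipation with an edge}

\begin{theorem}
\label{th:edge}
Let $f$ be given by (\ref{edge}), and fix $q$. Any sequence of flows of charge $q$ with $\Gamma_0\to\infty$ has a subsequence that converges locally uniformly to a function $u$. This function vanishes in $\overline\Omega$ and solves $\nabla^2u+(1-|u|^2)u=0$ outside. Along the subsequence,
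\begin{equation}
\label{edgelaw}
\Gamma_0^{\nu}|\jin|\to\frac{\kappa_p}{2\pi}\oint_\Sigma a^{-\nu}|\partial_nu|^2d\sigma>0 .
\end{equation}
In particular, $c\,\Gamma_0^{-1/(p+2)}\le|\jin|\le C\,\Gamma_0^{-1/(p+2)}$ for all flows of charge $q$ and all large $\Gamma_0$.

If $\Omega$ is the disc $r<\ell$, $a=a(r)$, and the flows are radial, then
\begin{equation}
\label{radlaw}
|\jin|=[\kappa_p+o(1)]\,\ell\,u_q'(\ell)^2\,[a(\ell)\Gamma_0]^{-1/(p+2)},
\end{equation}
where $u_q$ is the unique positive solution of
\begin{equation}
\label{ode}
v''+\frac{v'}{r}-\frac{q^2}{r^2}v+(1-v^2)v=0,\qquad v(\ell)=0,\quad v(\infty)=1 .
\end{equation}
\end{theorem}

\pf By Lemma~\ref{lem:bounds}, a subsequence converges locally uniformly to a Lipschitz function $u$ that vanishes in $\overline\Omega$. Outside, the convergence holds in $C^1_{\rm loc}$, and $u$ solves the conservative equation and is smooth up to $\Sigma$. Inside, $\nabla\psi\to0$ by (\ref{b2}). Thus $T$ converges boundedly almost everywhere to the stress tensor of $u$. The latter is divergence free off $\Sigma$, and its normal component jumps by $\frac12|\partial_nu|^2\bn$ across $\Sigma$. For smooth compactly supported $\bX$, Eqs.~(\ref{laws}) give
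\[
-\int\Gamma\,\bj\cdot\bX=-\int T:\nabla\bX\ \longrightarrow\ \frac12\oint_\Sigma|\partial_nu|^2\,\bX\cdot\bn\,d\sigma .
\]
Compare this with (\ref{JP}). Since $P$ is bounded, it converges to $\frac12|\partial_nu|^2$ when tested against any continuous function on $\Sigma$. Testing against $\kappa$ gives the limit (\ref{edgelaw}).

By (\ref{b1}), the left side of (\ref{dil}) is bounded. Hence $u$ satisfies (\ref{pot}), and $|u|\to1$ at infinity. If $\partial_nu$ vanished identically, $u$ would solve the conservative equation in the whole plane. It would then be analytic and zero in $\Omega$, hence zero everywhere. This is impossible, so the limit is positive. The two-sided bound follows because the initial sequence was arbitrary.

In the radial case, uniqueness for the Cauchy problem at $r=\ell$ shows that $u=v(r)e^{iq\varphi}$ up to a constant phase. Here $v$ is a real solution of the equation in (\ref{ode}), with $v(\ell)=0$, $v'(\ell)>0$, $|v|\le1$ and $|v|\to1$. Suppose that $v$ has a second zero. Let $m$ be its maximum between the first two zeros, and let $r_1$ be the last point between them where it is attained. The function
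\[
{\cal E}=\tfrac12v'^2+\tfrac12(1-q^2/r^2)(v^2-m^2)-\tfrac14(v^4-m^4)
\]
vanishes at $r_1$, and ${\cal E}'=-v'^2/r-q^2(m^2-v^2)/r^3$. On the maximal interval $(r_1,r_2)$ where $|v|<m$, it is nonincreasing and becomes negative. But $|v|\to m$ as $r\to r_2$; for $r_2=\infty$ this follows from $|v|\to1\ge m$. Hence $\liminf_{r\to r_2}{\cal E}\ge0$, a contradiction. So $v$ is positive and solves (\ref{ode}).

Finally, let $v_1$ and $v_2$ be positive solutions of (\ref{ode}) with $v_1'(\ell)>v_2'(\ell)$. The identity
\[
[r(v_1'v_2-v_1v_2')]'=rv_1v_2(v_1^2-v_2^2)
\]
shows that $v_1/v_2$ starts above one and increases for all $r$. This contradicts $v_1/v_2\to1$. The limit is therefore the same for all subsequences, and (\ref{radlaw}) follows.\epf

The profile used in~\cite{ZK} is $f=(1-r^2/\ell^2)^2$ for $r<\ell$. It has $p=2$ and $a(\ell)=4/\ell^2$, so its radial flows obey
\begin{equation}
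|\jin|\sim\frac{\kappa_2}{\sqrt2}\,\ell^{3/2}u_q'(\ell)^2\,\Gamma_0^{-1/4},\qquad\frac{\kappa_2}{\sqrt2}\approx0.400 .
\end{equation}

\subsection{Dissipation with tails}

For a defect with tails, the absorbing layer becomes thinner as $\Gamma_0$ grows, but it also becomes longer. The outcome of this competition does not depend on the charge, and it depends on the shape $\Lambda$ only through the area $A$.

\begin{theorem}
\label{th:tail}
Let $f$ be given by (\ref{tail}), fix $q$, and let $R$ be defined by (\ref{R}). As $\Gamma_0\to\infty$, uniformly over all flows of charge $q$,
\begin{equation}
\label{taillaw}
|\jin|=[1+o(1)]\,\frac{AR}{4\Phi'(R)} .
\end{equation}
The suppression is complete if and only if $\Phi(s)/s^2\to\infty$, that is, if and only if $f$ decays faster than every Gaussian.
\end{theorem}

\pf We first show that $P\le\frac14+o(1)$ uniformly. Fix $\beta>1/\sqrt2$ and $0<\epsilon<\beta^2/2-1/4$. Let $H$ solve
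\[
H''+(1-H^2)H=-\epsilon,\qquad H(0)=0,\quad H'(0)=\beta .
\]
The first integral $H'^2/2=\beta^2/2-1/4+(1-H^2)^2/4-\epsilon H$ shows that $H$ increases from $0$ to $1$ on a finite interval $[0,s_1]$. It is concave there, so $H(s)\le\beta s$.

Consider $w=H(d+C_1\delta)$ in the strip $0\le d\le s_1-C_1\delta$. For large $R$ the function $d$ is smooth in this strip, and $\nabla^2d=O(1/R)$. Thus
\[
\nabla^2w+(1-w^2)w=-\epsilon+H'\nabla^2d<0 .
\]
By (\ref{b1}), $\rho\le w$ on the boundary of the strip if the constant $C_1$ is large enough. Suppose that $\rho/w$ has a maximum larger than one. At that point
\[
\nabla^2\rho\le(\rho/w)\nabla^2w<-(1-w^2)\rho<-(1-\rho^2)\rho,
\]
contrary to (\ref{rho}). Hence $\rho\le\beta(d+C_1\delta)$ in the strip. Every limit $U$ in the proof of Lemma~\ref{lem:layer} therefore has $|b|\le\beta$. Since $\beta>1/\sqrt2$ is arbitrary, (\ref{QP}) gives $P\le\frac14+o(1)$.

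Euler's identity for $\Lambda$ gives $\br\cdot\bn=R/k>0$ on $\Sigma$. Also $\oint_\Sigma\br\cdot\bn\,d\sigma=2AR^2$. Consequently
\[
\oint_\Sigma P\,\br\cdot\bn\,d\sigma\le\tfrac12AR^2+o(R^2).
\]
The opposite inequality comes from the sum rule. The region inside $\Sigma$ has area $AR^2$, and $\rho\le C\delta$ there. Equations (\ref{JP}) with $\bX=\br$ and (\ref{dil}) yield
\[
\oint_\Sigma P\,\br\cdot\bn\,d\sigma\ge\frac12\int(1-\rho^2)^2-\pi q^2-o(R^2)\ge\tfrac12AR^2-o(R^2).
\]
Since $\kappa=\pi/(2k)=\pi\,\br\cdot\bn/(2R)$, the first of Eqs.~(\ref{JP}) now gives $J=[1+o(1)]\,\pi AR\delta/2$. This is (\ref{taillaw}).

As $R$ takes all large values, $\jin\to0$ if and only if $\Phi'(s)/s\to\infty$. This condition implies $\Phi(s)/s^2\to\infty$ by integration. The converse follows from the convexity bound $\Phi(s)-\Phi(0)\le s\Phi'(s)$.\epf

For $f=\exp[-(r/\ell)^\alpha]$ with $\alpha>1$, the law (\ref{taillaw}) reads
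\begin{equation}
|\jin|\sim\frac{\pi\ell^2}{4\alpha}\,(\ln\Gamma_0)^{2/\alpha-1}.
\end{equation}
The current vanishes for $\alpha>2$. It grows without bound for $1<\alpha<2$, although these profiles decay faster than exponentially. For an elliptic Gaussian beam $f=\exp(-x^2/\ell_x^2-y^2/\ell_y^2)$ we find, in the original units,
\begin{equation}
\label{plateau}
\lim_{\Gamma_0\to\infty}|\jin|=\frac{\pi}{8}\,g\,n_\infty^2\,\ell_x\ell_y .
\end{equation}
The large parameter in this limit is $R\sim\sqrt{\ln\Gamma_0}$, so one should expect the plateau to be approached slowly.

\subsection{Narrow dissipation}

\begin{theorem}
\label{th:narrow}
Let $\Gamma=\Gamma_0f(\br/\ell)$, where $f$ satisfies (\ref{A}), and put
\[
\lambda=\ln\frac1\ell,\qquad\gamma=\frac{\lambda}{2\pi}\int\Gamma .
\]
If $\ell\to0$ with $\gamma$ fixed, then, uniformly over all flows of zero charge,
\begin{equation}
\label{lorentz}
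\rho^2(0)\to\frac{1}{1+\gamma^2},\qquad\lambda|\jin|\to\frac{\gamma}{1+\gamma^2}.
\end{equation}
\end{theorem}

\pf We may normalize $\int f=1$, so that $\Gamma=2\pi\gamma\lambda^{-1}\ell^{-2}f(\br/\ell)$. Let $G=K_0(r)/(2\pi)$ be the Green function of $1-\nabla^2$. By (\ref{GP}),
\[
\psi=\psi_1+\psi_2,\qquad\psi_1=G*[(2-\rho^2)\psi],\qquad\psi_2=iG*(\Gamma\psi).
\]
Since $\nabla G\in L^1$, $|\nabla G|\le C/r$ and $G\in L^2$, we have
\[
|\nabla\psi_1|\le C,\qquad|\nabla\psi|\le\frac{C}{\lambda\ell},\qquad\|\psi_2\|_{L^2}\le\frac C\lambda .
\]
It follows that $\int r\Gamma|\bj|\le C/\lambda^2$. The rule (\ref{dil}) with $q=0$ then gives $\|1-\rho\|_{L^2}\to0$, and hence $\|1-|\psi_1|\|_{L^2}\to0$. As $\psi_1$ is uniformly Lipschitz, $|\psi_1(0)|\to1$.

Next, $K_0(\ell r)=\lambda+O(1+|\ln r|)$ and $\psi(\ell\br)=\psi(0)+O(r/\lambda)$ for all $\br\neq0$. Therefore
\[
\psi_2(0)=\frac{i\gamma}{\lambda}\int K_0(\ell r)f(\br)\psi(\ell\br)=i\gamma\psi(0)+O(1/\lambda).
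\]
Thus $(1-i\gamma)\psi(0)=\psi_1(0)+O(1/\lambda)$, which gives the first limit. The second follows from $\lambda|\jin|=\gamma\int f(\br)\rho^2(\ell\br)=\gamma\rho^2(0)+O(1/\lambda)$.\epf

The logarithmic scaling of the coupling is the one known for linear point interactions in the plane~\cite{AGHH}. The curve (\ref{lorentz}) does not depend on the profile and has a maximum at $\gamma=1$.

This corrects the conclusion of~\cite{ZK} that the current becomes monotonic as $\ell\to0$. As was found there, the current is proportional to $\int\Gamma$ times the density at the defect. That density, however, decreases with the dissipation according to (\ref{lorentz}). The maximum therefore survives, and its height $1/(2\lambda)$ decreases only logarithmically with the width.

Theorems~\ref{th:tail} and~\ref{th:narrow} together describe a narrow Gaussian beam. At zero charge the current rises to about $1/(2\lambda)$ at $\gamma=1$, and eventually tends to the much smaller value $\pi\ell^2/8$. Such a beam displays the Zeno effect, but the suppression is incomplete. This agrees qualitatively with the experiment~\cite{Barontini} on a trapped three-dimensional condensate, where the effect was more pronounced for narrower beams.

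\section{Conclusion}

We have proved that the 2D GPE with a localized dissipation has stationary flows of every topological charge, whatever the shape and the strength of the defect. A strong defect of finite support always suppresses the current completely, at the rate $\Gamma_0^{-1/(p+2)}$ for an edge of order $p$. In the class (\ref{tail}) the suppression is complete exactly when the tails decay faster than every Gaussian, and a Gaussian beam leaves the residual current (\ref{plateau}). For narrow defects the current of the flows of zero charge follows the universal curve (\ref{lorentz}).

We have not proved uniqueness or dynamical stability of the flows. For stability, the available evidence is that of~\cite{ZK,Patrick} in the radial case. The laws obtained here hold for all flows in the stated classes, and hence for any stable flows among them. They also show that the residual losses under a strong beam are controlled by the edge or the tails of its profile.

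\end{document}
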